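\documentclass[12pt,leqno]{article}
\usepackage{times,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\hop}{\mathrm{h}_{\mathrm{op}}}
\newcommand{\hks}{\mathrm{h}_{\mathrm{KS}}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}\ }

\begin{document}

\title{Entropy and tail boundaries of convex combinations of transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operator entropy of a probability kernel is the Kolmogorov-Sinai entropy of its backwards tail boundary. Downarowicz asked how it behaves under convex combination, and Austin asked whether the boundary of an average of two transformations need be related to either of them.

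We determine all the possible entropy functions. Any $k\geq 2$ aperiodic automorphisms can be placed on one probability space so that the entropy of their convex combinations is a prescribed function of the weights. The only restrictions are the values at the vertices of the simplex, and that the strict superlevel sets be $F_\sigma$. Away from the vertices, all the boundaries can be made Bernoulli. For instance, the proper convex combinations of two copies of an irrational rotation can have infinite entropy at all rational weights and trivial boundary at all irrational ones.
\end{abstract}

Suppose that $S_1,\ldots,S_k$ are automorphisms of a standard Borel probability space $(X,\mu)$, where $k\geq 2$. Let $\Delta\subset\bbR^k$ be the simplex of probability vectors, let $\e_1,\ldots,\e_k$ be its vertices, and put $\Delta^\circ:=\Delta\setminus\{\e_1,\ldots,\e_k\}$. Each $t\in\Delta$ gives a $\mu$-preserving probability kernel
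\[P_t(x,\,\cdot\,):=\sum_{i=1}^k t_i\,\delta_{S_ix},\]
the \textbf{convex combination} of the $S_i$ with weights $t$. We also regard it as the Markov operator $f\mapsto\sum_it_i\,f\circ S_i$. An automorphism is \textbf{aperiodic} if its periodic points form a null set, and a \textbf{copy} of an automorphism is any automorphism isomorphic to it.

Downarowicz and Frej~\cite{DF} proved that the various extensions of Kolmogorov-Sinai entropy to probability kernels agree. The common value $\hop(\mu,P)$ is the \textbf{operator entropy}. Completing work of Makarov~\cite{Mak}, Austin~\cite{Aus} identified it with the entropy of a classical system, the backwards tail boundary of $P$.

Unlike transformations, kernels form a convex set, and Downarowicz~\cite[Question 13.1.6]{Dow} asked how entropy interacts with this structure. Austin returned to the question at the end of~\cite{Aus}. He showed that if $S_1$ and $S_2$ commute, then the boundary of their average is a factor of both, so that its entropy is at most the smaller of theirs. He left open whether there is any relation in general. In another direction, Frej and Huczek~\cite{FH} proved that the kernels of zero entropy form a dense $G_\delta$ set. For the neighbouring subject of random walks on groups, see the recent work of Forghani and Frisch~\cite{FF} on the instability of the Liouville property under convex combination.

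This paper characterizes the functions $t\mapsto\hop(\mu,P_t)$. The argument of Frej and Huczek imposes one descriptive condition on them. We show that there is no other, and that the isomorphism classes of the $S_i$ constrain nothing except the values at the vertices. The answer resembles the theorem of Downarowicz and Serafin~\cite{DS} about entropy as a function of the invariant measure, where the same descriptive class appears. Those functions, however, must also be affine.

To state what we need about entropy, let $P$ be a $\mu$-preserving kernel, and let $(x_s)_{s\in\bbZ}$ be the stationary Markov chain with marginal $\mu$ and transition kernel $P$. Its \textbf{backwards tail boundary} is the factor of the shift on path space defined by
\[\Phi:=\bigcap_{n\geq0}\sigma(x_s:\ s\leq-n).\]
By the Markov property and reverse martingale convergence,
\begin{equation}\label{eq:mart}
(P^nf)(x_{-n})\longrightarrow\sfE(f(x_0)\,|\,\Phi)\quad\hbox{in $L^1$, for every }f\in L^1(\mu).
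\end{equation}
We will use the following two facts.
\begin{itemize}
\item[(E1)] (\cite{DF}; see also \cite[Sections 2 and 3]{FH}.) One has $\hop(\mu,P)=\sup_\F\mathrm{h}(\F,P)$, where $\F$ runs over finite tuples of measurable functions $X\to[0,1]$, and
\[\mathrm{h}(\F,P)=\lim_{n\to\infty}\frac1n\mathrm{H}(\F,P\F,\ldots,P^{n-1}\F).\]
Here $\mathrm{H}$ is the entropy of the partition of $X\times[0,1]$ cut out by the graphs of the functions. On tuples of a fixed length, both $\mathrm{H}$ and $\mathrm{h}(\,\cdot\,,P)$ are continuous for $\|\cdot\|_1$.
\item[(E2)] (\cite[Theorem 1]{Aus}.) The number $\hop(\mu,P)$ is the Kolmogorov-Sinai entropy of the backwards tail boundary. In particular, it equals $\hks(\mu,S)$ if $P$ is given by an automorphism $S$.
\end{itemize}

We count the one-point system as the Bernoulli shift of entropy zero.

\begin{thm}\label{thm:main}
Let $(X_i,\mu_i,T_i)$, $1\leq i\leq k$, be aperiodic automorphisms of standard Borel probability spaces, and let $\phi:\Delta\to[0,\infty]$. The following are equivalent.
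\begin{enumerate}
\item[i)] One has $\phi(\e_i)=\hks(\mu_i,T_i)$ for each $i$, and $\{\phi>a\}$ is an $F_\sigma$ set for every real $a$.
\item[ii)] There are copies $S_i$ of the $T_i$ on a common space $(X,\mu)$ such that
\[\hop(\mu,P_t)=\phi(t)\quad\hbox{for every }t\in\Delta.\]
\item[iii)] There are copies as in (ii) such that, in addition, the backwards tail boundary of $P_t$ is a Bernoulli shift for every $t\in\Delta^\circ$.
\end{enumerate}
\end{thm}

The substance is that (i) implies (iii), and the following picture may help in reading the proof. Independent symbols travel in from infinity along countably many `wires'. A wire contributes to the boundary if the chances of corrupting its symbols along the way are summable, as in Rosenblatt's noisy shifts~\cite[Section IV.4]{Ros}. We interrupt the wires by `stations', which test the frequencies with which the $S_i$ are being applied and then either transmit or block each symbol. If a single $S_i$ is iterated, every station blocks. Thus each $S_i$ sees only a family of finite shift registers, and these can be found inside any aperiodic system. The remaining work is to match up the rest of the spaces $X_i$ so that nothing else reaches the boundary.

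We begin with three lemmas. The first supplies the shift registers. For ergodic systems it is due to Kosloff and Voln\'y~\cite{KV}; we include a short proof of the general case.

\begin{lem}\label{lem:indep}
Let $(X,\mu,T)$ be an aperiodic automorphism, $\gamma$ a finite partition of $X$, $V$ a finite probability space and $H\in\bbN$. There is a measurable map $b:X\to V$ such that the variables $b\circ T^s$, $|s|\leq H$, are independent, have the law of $V$, and are jointly independent of $\gamma$.
\end{lem}

\begin{proof}
By aperiodicity, $\mu$ has no atoms, and there is a countable partition $C_1,C_2,\ldots$ of $X$ modulo null sets such that $C_a\cap T^sC_a=\emptyset$ for $0<|s|\leq2H$. We define $b$ on these sets in turn. Let $\gamma_a$ be the countable partition generated by $\gamma$, by all the sets $C_{a'}$, and by the values of $b$ on $C_1\cup\dots\cup C_{a-1}$. On each atom of $\bigvee_{|s|\leq2H}T^s\gamma_a$ inside $C_a$, choose $b$ so that its conditional law is that of $V$.

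Consider an event which specifies the $\gamma$-atom of $x$, the indices $a_s$ with $T^sx\in C_{a_s}$ for all $|s|\leq H$, and the values $b(T^sx)$ for $s$ in some nonempty $I\subset[-H,H]$. If it has positive measure, the $a_s$ are distinct. Let $s\in I$ have the largest $a_s$, and delete the condition on $b(T^sx)$. The image under $T^s$ of the resulting event is a union of atoms used in defining $b$ on $C_{a_s}$. So restoring the condition multiplies the measure by the probability in $V$ of the specified value. Now induct on $|I|$ and sum over the $a_s$.
\end{proof}

The second lemma decides which wires are to be open. Wire $m$ will have entropy $h_m$. At stage $J$ it will be transmitted for $t\in F_{m,J}$ and blocked for $t\in B_{m,J}$. Part (b) is an instance of the `true stages' device from recursion theory~\cite{Soa}. Put
\[\Delta_J:=\{t\in\Delta:\ \max_it_i\leq1-2^{-J}\}.\]

\begin{lem}\label{lem:sched}
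Suppose that all the sets $\{\phi>a\}$ are $F_\sigma$. Then there are numbers $h_m\in[0,\infty)$ and pairs of disjoint compact sets $F_{m,J},B_{m,J}\subset\Delta$, for $m,J\geq1$, such that every $B_{m,J}$ contains all the vertices and the following hold for every $t\in\Delta^\circ$.
\begin{enumerate}
\item[a)] If $M(t):=\{m:\ t\in F_{m,J}\hbox{ for all large }J\}$, then $\sum_{m\in M(t)}h_m=\phi(t)$.
\item[b)] There are infinitely many $J$ with this property: for every $m$, either $t\in B_{m,J}$, or $t\in F_{m,J'}$ for all $J'>J$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis lets us write $\phi=\sup_{j\geq1}q_j1_{K_j}$ with $q_j\in[0,\infty)$ and $K_j$ nonempty and compact. Let $\rho_j(t)$ be the distance from $t$ to $K_j$. In place of $m$ we use nonempty finite binary strings $\sigma$, enumerated in any order. Let
\[h_\sigma:=\max_{j\leq|\sigma|}q_j\sigma_j-\max_{j<|\sigma|}q_j\sigma_j,\]
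an empty maximum being zero. Let $F_{\sigma,J}$ consist of those $t\in\Delta_J$ such that, for every $j\leq|\sigma|$,
\[\big(\sigma_j=1\hbox{ and }\rho_j(t)=0\big)\quad\hbox{or}\quad\big(\sigma_j=0\hbox{ and }\rho_j(t)\geq2^{2-J}\big).\]
Let $B_{\sigma,J}$ consist of the vertices and those $t$ such that, for some $j\leq|\sigma|$,
\[\big(\sigma_j=1\hbox{ and }\rho_j(t)\geq2^{-J}\big)\quad\hbox{or}\quad\big(\sigma_j=0\hbox{ and }\rho_j(t)\leq2^{1-J}\big).\]
These sets are compact and disjoint. The members of $M(t)$ are the initial segments of $(1_{K_j}(t))_{j\geq1}$, so the sum in (a) telescopes to $\phi(t)$.

For (b), take any $J_0$ with $t\in\Delta_{J_0}$. Let $j_0$ be the least $j$ with $0<\rho_j(t)<2^{-J_0}$, and choose $J>J_0$ with $2^{-J}\leq\rho_{j_0}(t)<2^{1-J}$. If there is no such $j$, put $j_0:=\infty$ and $J:=J_0+1$. Suppose that $t\notin B_{\sigma,J}$. Then $|\sigma|<j_0$, so for each $j\leq|\sigma|$ either $\rho_j(t)=0$ or $\rho_j(t)\geq2^{-J_0}$. The first case forces $\sigma_j=1$ and the second forces $\sigma_j=0$. Hence $t\in F_{\sigma,J'}$ for all $J'\geq J_0+2$, and in particular for all $J'>J$.
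\end{proof}

From now on, let $\phi$ satisfy (i), and fix the data given by Lemma~\ref{lem:sched}. Choose finite probability spaces $D_m$ of Shannon entropy $h_m$, and put $D_{\leq J}:=D_1\times\dots\times D_J$. Products carry product measures unless we say otherwise. A \textbf{word} is a finite string of letters from $\{1,\ldots,k\}$. It is \textbf{$t$-random} if its letters are independent with law $t$.

A \textbf{station} for stage $J$, of length $\ell$, consists of a finite set $\Theta$ with the uniform measure, and measure-preserving bijections $g_{s,i}$ of
\[W:=D_{\leq J}\times D_{\leq J}\times D_{\leq J}\times\Theta\qquad(1\leq s\leq\ell,\ 1\leq i\leq k).\]
An element of $W$ is a \textbf{cell}. It has three \textbf{tracks} and a \textbf{clock}. The first track is its \textbf{signal}, and the other three coordinates together are its \textbf{ancilla}. For a word $u$ of length $\ell$, put $g_u:=g_{\ell,u_\ell}\circ\dots\circ g_{1,u_1}$. We require that, for each $m\leq J$, the map $g_u$ rearranges the $D_m$-components of the three tracks by a permutation which depends only on $u$ and on the initial clock. Wire $m$ is \textbf{transmitted} if this permutation leaves the first track in place, and \textbf{blocked} if it moves the second track to the first.

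\begin{lem}\label{lem:station}
For every $J$ and every \textbf{tolerance} $\eta>0$, there is a station for stage $J$ with the following properties for each $m\leq J$.
\begin{enumerate}
\item[a)] Let $u$ be $t$-random, and let the initial clock be uniform and independent of $u$. If $t\in F_{m,J}$, then wire $m$ is transmitted with probability at least $1-\eta$. If $t\in B_{m,J}$, then it is blocked with probability at least $1-\eta$.
\item[b)] If $u$ is a constant word, then wire $m$ is blocked for every initial clock.
\end{enumerate}
\end{lem}

The clock starts at a random value, so no single reading of it says anything about $t$. We compare two readings by means of a commutator, in the manner of Barrington~\cite{Bar}.

\begin{proof}
Choose an integer $q$ so that $2/q$ is smaller than the sup-norm distance between $F_{m,J}$ and $B_{m,J}$ for every $m\leq J$. Divide the torus $(\bbR/3\bbZ)^k$ into half-open cubes of side $1/q$. For such a cube $Q$, let $Q_m$ be the union of the cubes which meet $Q+B_{m,J}$. For $\theta\in Q$ one has
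\begin{equation}\label{eq:cubes}
t\in B_{m,J}\ \Longrightarrow\ \theta+t\in Q_m,\qquad t\in F_{m,J}\ \Longrightarrow\ \theta+t\notin Q_m.
\end{equation}
The second implication holds because $\Delta$ embeds isometrically in the torus.

Let $L$ be large and let $\Theta:=(L^{-1}\bbZ/3\bbZ)^k$. A forward sweep is a sequence of $L$ steps, in each of which the letter $i$ adds $\e_i/L$ to the clock. In a backward sweep it subtracts $\e_i/L$ instead. For each pair $(m,Q)$ in turn, the station carries out the following instructions twice:
\begin{itemize}
\item if the clock lies in $Q$, exchange the $D_m$-components of tracks 1 and 2;
\item make a forward sweep;
\item if the clock lies in $Q_m$, exchange the $D_m$-components of tracks 1 and 3;
\item make a backward sweep.
\end{itemize}
Each conditional exchange is absorbed into the first step of the next sweep. All the steps are then measure-preserving bijections of $W$.

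Let $\theta$ be the initial clock. Suppose first that every sweep moves the clock by exactly $\pm t$, so that the tests are applied alternately to $\theta$ and $\theta+t$. For a given $(m,Q)$ the exchanges cancel unless $\theta\in Q$ and $\theta+t\in Q_m$. In that case they send the three components $(a,b,c)$ to $(b,c,a)$. Exactly one cube contains $\theta$, so by (\ref{eq:cubes}) wire $m$ is transmitted if $t\in F_{m,J}$ and blocked if $t\in B_{m,J}$. Taking $t$ to be a vertex proves (b).

In general, the number of sweeps does not depend on $L$. By Chebyshev's inequality, the largest difference between the actual and ideal clocks at any test tends to zero in probability as $L\to\infty$, uniformly in $t$. Also, the probability that $\theta$ or $\theta+t$ lies within $\rho$ of the boundary of a cube is $O(\rho+1/L)$, uniformly in $t$. So for large $L$ all the tests have their ideal outcomes with probability at least $1-\eta$.
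\end{proof}

A \textbf{state} of a station is a string $z=(z_0,\ldots,z_\ell)\in W^{\ell+1}$. Its \textbf{input} is the signal of $z_0$, and its \textbf{output} $\out(z)$ is the signal of $z_\ell$. A state $z'$ is an \textbf{$i$-successor} of $z$ if $z'_s=g_{s,i}(z_{s-1})$ for $1\leq s\leq\ell$. Given a measurable map $c:X_i\to W$, define $Z[c]:X_i\to W^{\ell+1}$ by
\[Z[c]_s:=g_{s,i}\circ\dots\circ g_{1,i}\circ c\circ T_i^{-s}\qquad(0\leq s\leq\ell).\]
Then $Z[c]$ is the image of $(c\circ T_i^{-s})_{0\leq s\leq\ell}$ under a measure-preserving bijection, and $Z[c](T_ix)$ is an $i$-successor of $Z[c](x)$. For the stations of Lemma~\ref{lem:station}, part (b) gives
\begin{equation}\label{eq:out}
\out(Z[c])=(\hbox{second track of }c)\circ T_i^{-\ell}.
\end{equation}

We now construct the common space. Each stage uses two stations, and all the numerical parameters can be fixed in advance. Put $\eta_1:=1/2$. Given $\eta_J$, choose the following in order:
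\begin{itemize}
\item a \textbf{lower station} for stage $J$ with tolerance $\eta_J$, of length $\ell_J$, and the number $\delta_J:=\eta_J/(\ell_J+2)$;
\item integers $r_J,N_J\geq J$ with $(1-2^{-J})^{r_J}\leq\eta_J^2$ and $(1-2^{-J}\delta_J)^{N_J}\leq\eta_J$;
\item an \textbf{upper station} for stage $J$ with tolerance $\eta_J/(2JN_J)$, of length $\ell'_J$;
\item the numbers
\[n_J:=r_J+\ell'_J+1+2N_J,\qquad\tau_J:=n_J+\ell_J+\ell'_J+2,\qquad\eta_{J+1}:=\frac{\eta_J}{J\tau_J^2}.\]
\end{itemize}
Note that $\sum_{J'>J}\eta_{J'}\leq2\eta_{J+1}$ and $\sum_{J'>J}\delta_{J'}\leq\eta_{J+1}$. For each $i$, also fix measurable sets $E_{i,J}\subset X_i$ such that every tail of the sequence $(E_{i,J})_J$ is dense in the measure algebra.

Stage $J\geq0$ produces a finite probability space $(A_J,p_J)$ of \textbf{labels}, a map $y_J:A_J\to D_{\leq J+1}$ called the \textbf{inlet}, and maps $\alpha_i^J:X_i\to A_J$, each of law $p_J$. They will satisfy the following condition.
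\begin{itemize}
\item[(I$_J$)] For each $i$, the variables $y_J\circ\alpha_i^J\circ T_i^s$, $1\leq s\leq\ell_{J+1}+1$, are independent, have the law of $D_{\leq J+1}$, and are jointly independent of $\alpha_i^J$.
\end{itemize}
For $J=0$, take $A_0:=D_1$, let $y_0$ be the identity, and apply Lemma~\ref{lem:indep}.

Now let $J\geq1$ and assume that stage $J-1$ is complete. We drop the subscript $J$ from the numerical parameters. Let $W$ and $W'$ be the spaces of cells of the lower and upper stations. Let $\Lambda:=A_{J-1}\times W^{\ell+1}$, and let $\nu$ be its product measure.

\step{Step 1: attaching the stations.}
Fix $i$, and write $T:=T_i$, $\alpha:=\alpha_i^{J-1}$ and $H:=2\tau+\ell_{J+1}$. We will define maps $c:X_i\to W$ and $c':X_i\to W'$. Apply Lemma~\ref{lem:indep} to the partition generated by $(\alpha\circ T^s)_{|s|\leq H}$, taking for $V$ a product space whose coordinates provide:
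\begin{itemize}
\item the third track and the clock of $c$, and the whole ancilla of $c'$;
\item a map $d:X_i\to D_{\leq J+1}$;
\item a coin which shows heads with probability $\delta$, and a map $\lambda^*:X_i\to\Lambda$ of law $\nu$.
\end{itemize}
Write $\bar d$ for the first $J$ components of $d$. Complete the definitions by
\begin{align*}
\hbox{signal of }c'&:=\bar d,\\
\hbox{signal of }c&:=(\hbox{second track of }c')\circ T^{-\ell'-1},\\
\hbox{second track of }c&:=y_{J-1}\circ\alpha\circ T^{\ell+1}.
\end{align*}
By (\ref{eq:out}), these choices give
\begin{equation}\label{eq:feed}
(\hbox{signal of }c)\circ T=\out(Z[c']),\qquad y_{J-1}\circ\alpha\circ T=\out(Z[c]).
\end{equation}
Put $\zeta:=Z[c']$ and $\lambda^0:=(\alpha,Z[c])$. Let $\lambda:=\lambda^*$ where the coin shows heads, and $\lambda:=\lambda^0$ elsewhere. Write $\lambda_s$, $\zeta_s$, $d_s$ for the compositions of $\lambda$, $\zeta$, $d$ with $T^s$, and put $o_s:=\out(\zeta_s)$. We call $(d_1,\ldots,d_n)$ the \textbf{queue}.

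Divide the available variables, at times in $[-H,H]$, into two independent families. The family $\mathcal U$ consists of $d$ and the ancilla of $c'$ at all times $s\geq-\ell'$. The family $\mathcal L$ consists of all the others, including the $\alpha\circ T^s$. Then $\lambda_0$ is a function of $\mathcal L$, and by (I$_{J-1}$) it has law $\nu$. The variable $\zeta_0$ uses only the times $-\ell',\ldots,0$ of $\mathcal U$. Hence $(\lambda_0,\zeta_0,d_1,\ldots,d_H)$ has the product law.

For $0\leq s\leq n$, the state $\zeta_s$ is a function of $\mathcal U$, and by (\ref{eq:feed}) $\lambda_s$ is a function of $\mathcal L$ and $o_0,\ldots,o_{s-1}$. So, for $s<n$, the conditional law of $\lambda_{s+1}$ given $\mathcal U$ and $\lambda_0,\ldots,\lambda_s$ has the form
\[\kappa_i(\,\cdot\,|\,\lambda_0,o_0,\ldots,\lambda_s,o_s).\]
The coin and $\lambda^*$ at time $s+1$ are independent of everything else involved, so
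\begin{equation}\label{eq:doeblin}
\kappa_i(\,\cdot\,|\,\lambda_0,o_0,\ldots,\lambda_s,o_s)\geq\delta\nu.
\end{equation}
For histories of probability zero we set $\kappa_i:=\nu$, so that (\ref{eq:doeblin}) always holds. Finally, the ancilla of $c'$ at time $s+1$ is independent of $(\lambda_j,\zeta_j)_{0\leq j\leq s}$ and $d_1,\ldots,d_H$ together. We have therefore proved that, conditionally on these last variables, the next pair obeys the following rule.
\begin{itemize}
\item[($*_i$)] The variables $\lambda_{s+1}$ and $\zeta_{s+1}$ are independent. The first has law $\kappa_i(\,\cdot\,|\,\lambda_0,o_0,\ldots,\lambda_s,o_s)$. The second is the $i$-successor of $\zeta_s$ whose new cell has signal $\bar d_{s+1}$ and an ancilla drawn from the product law.
\end{itemize}

\step{Step 2: a law on the tree of words.}
Having carried out Step 1 for every $i$, we define a joint law for a queue $(d_1,\ldots,d_n)$ and a family of pairs $\xi_v=(\lambda_v,\zeta_v)$ indexed by the words of length at most $n$. The queue and $\xi_\emptyset$ have the product law. Given the queue and all the pairs of depth at most $s$, the pairs of depth $s+1$ are conditionally independent. To sample $\xi_{vi}$, where $|v|=s$, write $v=v_0i^j$ with $j\geq0$ maximal. Then apply rule ($*_i$) to the history
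\[\xi_{v_0},\ \xi_{v_0i},\ \ldots,\ \xi_{v_0i^j},\]
using $\bar d_{s+1}$ as the new signal. Thus the history is discarded whenever the letter changes. We call the result the \textbf{tree law}.

\step{Step 3: realizing the tree law in each $X_i$.}
Fix $i$ again, and call a word a \textbf{branch} if it is empty or does not begin with $i$. There are a finite probability space of seeds and functions $R_v(\xi,d_1,\ldots,d_n,\hbox{seed})$, indexed by the branches of length at most $n$, which together sample the family $(\xi_v)_{v\ \mathrm{a\ branch}}$ by the rules of Step 2 from any given root $\xi$ and queue. In particular, $R_\emptyset=\xi$. Use Lemma~\ref{lem:indep} to choose a seed-valued map $b$ on $X_i$ such that $b,b\circ T,\ldots,b\circ T^n$ are independent seeds, jointly independent of $\mathcal U$ and $\mathcal L$. Every word is uniquely of the form $i^sv$ with $v$ a branch. When $s+|v|\leq n$, define
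\[\xi_{i^sv}:=R_v\big((\lambda,\zeta),d_1,\ldots,d_n,b\big)\circ T^s.\]
Then $\xi_\emptyset=(\lambda,\zeta)$, and
\begin{equation}\label{eq:tree}
\xi_u\circ T=\xi_{iu}\quad\hbox{for all words $u$ with }|u|<n.
\end{equation}

We claim that, given $d_1,\ldots,d_H$, the family $(\xi_u)_u$ has the conditional law prescribed in Step 2. The pairs $\xi_{i^s}=(\lambda_s,\zeta_s)$ have the right joint law by ($*_i$). Given these too, the families $(\xi_{i^sv})_v$ for different $s$ use different seeds, and so are independent. The one at depth $s$ is generated from the root $\xi_{i^s}$, and up to relative depth $n-s$ its law involves only the symbols $d_{s+1},\ldots,d_n$. The tree law has the same description, because the history used at a vertex $i^sv$, with $v$ a nonempty branch, never goes back beyond $i^s$. This proves the claim. In particular, the tree and the queue together are independent of $d_{n+1},\ldots,d_H$.

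\step{Step 4: the new labels.}
Let $\gamma$ be the finite partition of $X_i$ generated by $(\xi_u)_u$ and $d_1,\ldots,d_{n+\ell_{J+1}+1}$. Cut each atom of $\gamma$ into $2^J$ numbered pieces of equal measure, at most one of which meets both $E_{i,J}$ and its complement. Let $w$ be the number of the piece. Then $w$ is uniform and independent of $\gamma$, and $E_{i,J}$ is within $2^{-J}$ in measure of a set determined by $\gamma$ and $w$. Put
\[\alpha_i^J:=\big((\xi_u)_{|u|\leq n},\ (d_1,\ldots,d_n),\ w\big).\]
Its law $p_J$ is the product of the tree law and a uniform law, so it does not depend on $i$. Let the inlet $y_J$ be the coordinate $d_n$. Then $y_J\circ\alpha_i^J\circ T^s=d_{n+s}$, so (I$_J$) holds. This completes stage $J$.

\medskip

The purpose of the tree law is the next estimate. For a word $u$, write $t(u)$ for the product of the weights $t_{u_s}$ of its letters. Call wire $m$ \textbf{open} for $(t,J)$ if $m\leq J$ and $t\notin B_{m,J}$.

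\begin{lem}\label{lem:forget}
Let $t\in\Delta_J$ and $f:\Lambda\to[0,1]$. The function
\[G:=\sum_{|u|=n}t(u)f(\lambda_u)\]
on $A_J$ is within $3\eta_J$ in $L^1(p_J)$ of a $[0,1]$-valued function which depends only on the open components of the queue.
\end{lem}

\begin{proof}
Call the queue, together with the pairs $\xi_v$ for $|v|\leq r$, the initial data. Given these, the subtrees below different vertices of depth $r$ are independent. So the conditional variance of $G$ is at most
\[\sum_{|v|=r}t(v)^2=\Big(\sum_it_i^2\Big)^r\leq(1-2^{-J})^r\leq\eta_J^2.\]
Hence $G$ is within $\eta_J$ of its conditional expectation $\Psi$. For any initial data, $\Psi$ is the mean of $f(\lambda_u)$ when $u$ is $t$-random and the pairs along $u$ are generated from depth $r$ onwards by the rules of Step 2. It suffices to show that $\Psi$ differs by at most $2\eta_J$ between two sets of initial data whose queues have the same open components.

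Couple the two experiments by using the same word $u$ and the same new ancillas in the upper station. For the variables $\lambda$, use (\ref{eq:doeblin}). At each step toss an independent coin with probability $\delta$ of heads. On heads, give both experiments the same sample from $\nu$. On tails, sample from the two residual laws, using the same sample if those laws coincide.

Put $s_0:=r+\ell'+1$, so that $n=s_0+2N$. For $s_0\leq s<n$, the upper output at depth $s$ comes from a cell which entered at depth $s-\ell'>r$. In the two experiments this cell had the same ancilla, and its signals differed only on wires with $t\in B_{m,J}$. If all those wires are blocked, the two outputs agree. By the choice of tolerance, all $2N$ of these outputs agree with probability at least $1-\eta_J$.

Suppose that they do. Suppose also that, for some $s\in\{s_0,s_0+2,\ldots,n-2\}$, the coin at depth $s$ shows heads and $u_s\neq u_{s+1}$. Then the two values of $\lambda$ at depth $s$ agree, and no later step uses any history from before depth $s$. The laws $\kappa_i$ involve the upper station only through its outputs. So, by induction, the values of $\lambda$ agree up to depth $n$. These $N$ trials are independent, and each succeeds with probability $\delta(1-\sum_it_i^2)\geq2^{-J}\delta$. They therefore all fail with probability at most $\eta_J$.
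\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii). Assume (ii). The values at the vertices are given by (E2). For the superlevel sets we argue as in~\cite[Section 3]{FH}. By (E1), the supremum defining $\hop(\mu,P_t)$ can be restricted to a countable dense collection of tuples $\F$, independent of $t$. For each of these, $\mathrm{h}(\F,P_t)$ is the pointwise limit of a sequence of continuous functions $f_n(t)$. The set
\[\Big\{\lim_nf_n>a\Big\}=\bigcup_{j\geq1}\ \bigcap_{n\geq j}\{f_n\geq a+1/j\}\]
is $F_\sigma$, and (i) follows.

Now assume (i), and carry out the construction above.

\step{The common space.}
Let $\pi_J:A_J\to A_{J-1}$ take a label to the $A_{J-1}$-coordinate of $\lambda_\emptyset$. It carries $p_J$ to $p_{J-1}$. Let $(X,\mu)$ be the inverse limit of these spaces, and write $x^J\in A_J$ for the coordinates of $x\in X$. By Step 1,
\[\mu_i\{\pi_J\circ\alpha_i^J\neq\alpha_i^{J-1}\}\leq\delta_J.\]
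By the Borel-Cantelli lemma, the projection of $\alpha_i^{J'}$ to any fixed $A_J$ is almost surely eventually constant as $J'\to\infty$. The limits define a measure-preserving map $\psi_i:X_i\to X$ with
\begin{equation}\label{eq:close}
\mu_i\{\psi_i^J\neq\alpha_i^J\}\leq\eta_{J+1}.
\end{equation}

The partition generated by $\gamma$ and $w$ in Step 4 is also generated by $\alpha_i^J$ and the variables listed in (I$_J$). All of these can be read from the variable $\lambda^0$ of stage $J+1$. That variable agrees with a function of $\psi_i$ outside a set of measure $\delta_{J+1}+\eta_{J+2}$. So the distance from $E_{i,J}$ to the $\sigma$-algebra generated by $\psi_i$ tends to zero, and this $\sigma$-algebra is the whole measure algebra. Hence $\psi_i$ is an isomorphism modulo null sets. We put $S_i:=\psi_iT_i\psi_i^{-1}$.

Consider the following relations between two labels in $A_J$, with primes marking the coordinates of the second. Write $\lambda_\emptyset=(a,z)\in A_{J-1}\times W^{\ell_J+1}$.
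\begin{itemize}
\item[(R1)] One has $d'_j=d_{j+1}$ for $j<n_J$, and $\xi'_u=\xi_{iu}$ for $|u|<n_J$. The state $\zeta'_\emptyset$ is an $i$-successor of $\zeta_\emptyset$ with input $\bar d_1$.
\item[(R2)] The state $z'$ is an $i$-successor of $z$ with input $\out(\zeta_\emptyset)$, and $y_{J-1}(a')=\out(z)$.
\end{itemize}
By Step 1 and (\ref{eq:tree}), the pair $(\alpha_i^J,\alpha_i^J\circ T_i)$ always satisfies (R1). By (\ref{eq:feed}), it satisfies (R2) unless one of two coins shows heads. So (\ref{eq:close}) shows that the pair $(x^J,(S_ix)^J)$ satisfies (R1) outside a set of measure $2\eta_{J+1}$, and satisfies (R2) outside that set and a further one of measure $2\delta_J$.

Fix $t\in\Delta^\circ$. Realize the stationary chain for $P_t$ as $x_s=S_{\omega_s}x_{s-1}$, where the letters $\omega_s$, $s\in\bbZ$, are independent with law $t$, and $x_0$ is independent of them with law $\mu$. Then every $x_s$ has law $\mu$ and is independent of the letters. So the preceding bounds apply to each step of the chain, with $i=\omega_s$.

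\step{A Bernoulli factor of the boundary.}
For $m\leq J+1$ and $s\in\bbZ$, let $Y_s^{m,J}$ be the $D_m$-component of the inlet of stage $J$ at time $s-\tau_1-\dots-\tau_J$. When the relations hold, a symbol at this inlet moves through the queue, the upper station and the lower station. What emerges reaches the inlet of stage $J-1$ exactly $\tau_J$ steps later. This requires (R1) during at most $\tau_J$ steps, and (R2) during the last $\ell_J+2$ of them. On entry to either station, the clock of the cell is uniform and independent of the letters. So, if $m\leq J$ and $t\in F_{m,J}$, Lemma~\ref{lem:station} gives
\begin{equation}\label{eq:cauchy}
\sfP\big(Y_s^{m,J}\neq Y_s^{m,J-1}\big)\leq2\tau_J\eta_{J+1}+2(\ell_J+2)\delta_J+2\eta_J\leq5\eta_J.
\end{equation}
Therefore $Y_s^m:=\lim_JY_s^{m,J}$ exists almost surely for all $m\in M(t)$ and $s\in\bbZ$. It is $\Phi$-measurable, since $\tau_1+\dots+\tau_J\to\infty$. The shift on path space acts on these variables by shifting the index $s$.

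Take finitely many of the $Y_s^m$. With probability tending to one as $J\to\infty$, they coincide with distinct components of the queue of stage $J$ at a single time. The queue has the product law. So the variables $Y_s^m$ are independent, and $Y_s^m$ has the law of $D_m$. The shift-invariant $\sigma$-algebra $\Y\subset\Phi$ that they generate thus defines a Bernoulli shift, of entropy
\[\sum_{m\in M(t)}h_m=\phi(t).\]

\step{This factor is the whole boundary.}
Let $f:X\to[0,1]$ depend on finitely many coordinates. Take $J$ as in Lemma~\ref{lem:sched}(b), so large that $t\in\Delta_J$ and that $f$ depends only on $x^{J-1}$. Write $n:=n_J$. We may regard $f$ as a function of the coordinate $\lambda_\emptyset$ of $x^J$. If (R1) holds at each of the $n$ steps from time $-n$ to time $0$, then $\xi_\emptyset$ at time $0$ equals $\xi_u$ at time $-n$, where $u=\omega_{-n+1}\cdots\omega_0$. Hence, with $G$ as in Lemma~\ref{lem:forget},
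\[\big\|(P_t^nf)(x_{-n})-G(x_{-n}^J)\big\|_1\leq2n\eta_{J+1}\leq\eta_J.\]
By that lemma, $(P_t^nf)(x_{-n})$ is within $4\eta_J$ of a $[0,1]$-valued function of the open components of the queue at time $-n$.

There are at most $nJ$ of these components. By the choice of $J$, each belongs to a wire $m$ with $t\in F_{m,J'}$ for all $J'>J$; in particular, $m\in M(t)$. By (R1), the component agrees with some $Y_s^{m,J}$ outside an event of probability $2n\eta_{J+1}$. By (\ref{eq:cauchy}), this in turn agrees with $Y_s^m$ outside an event of probability $10\eta_{J+1}$. Since
\[nJ(2n+10)\eta_{J+1}\leq12\eta_J,\]
the variable $(P_t^nf)(x_{-n})$ is within $16\eta_J$ in $L^1$ of a $\Y$-measurable function. Letting $J\to\infty$ through these stages and using (\ref{eq:mart}), we find that $\sfE(f(x_0)\,|\,\Phi)$ is $\Y$-measurable. By density and stationarity, the same is true of $\sfE(f(x_s)\,|\,\Phi)$ for all $f\in L^1(\mu)$ and all $s$.

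Finally, let $F$ be bounded and $\Phi$-measurable. By the Markov property, $\sfE(F\,|\,x_s,\ s\geq-j)$ has the form $f_j(x_{-j})$, and it converges to $F$ in $L^1$ as $j\to\infty$. Therefore $F=\lim_j\sfE(f_j(x_{-j})\,|\,\Phi)$ is $\Y$-measurable. So $\Phi=\Y$ modulo null sets. Together with (E2), this proves (iii).
\end{proof}

\begin{xrem}
Aperiodicity cannot simply be omitted. If $k=2$ and $T_1$ is the identity, then any copies commute, and their average has zero entropy by Austin's observation. That observation also shows that, when $k=2$, the copies in Theorem~\ref{thm:main} cannot commute if $\phi(\frac12,\frac12)$ exceeds one of the values at the vertices.
\end{xrem}

The proof that the superlevel sets are $F_\sigma$ applies to arbitrary kernels, and aperiodic automorphisms have every entropy in $[0,\infty]$. This gives the following answer to Downarowicz's question.

\begin{cor}
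A function $\phi:\Delta\to[0,\infty]$ has the form $\phi(t)=\hop(\mu,\sum_it_iQ_i)$, for some measure-preserving kernels $Q_1,\ldots,Q_k$ on a standard Borel probability space, if and only if $\{\phi>a\}$ is $F_\sigma$ for every real $a$. In that case the $Q_i$ may be taken to be ergodic automorphisms. \qed
\end{cor}

In particular, the entropy may be prescribed arbitrarily on any countable set of weights, by setting it to zero elsewhere. So no nontrivial inequality relates the entropies of different convex combinations. Every semicontinuous function also occurs. On the other hand, for $k=2$ the entropy cannot be positive at exactly the irrational weights.

Since Theorem~\ref{thm:main} identifies the boundary itself, it also controls the convergence of iterates.

\begin{cor}
Let $T_1,\ldots,T_k$ be aperiodic automorphisms, and let $U\subset\Delta^\circ$ be a $G_\delta$ set. There are copies $S_i$ of the $T_i$ on a common space such that, for $t\in\Delta^\circ$, one has
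\[\Big\|P_t^nf-\int f\,\mathrm{d}\mu\Big\|_1\longrightarrow0\quad\hbox{for all }f\in L^1(\mu)\]
if $t\in U$, while $\hop(\mu,P_t)=\infty$ if $t\notin U$.
\end{cor}

\begin{proof}
Let $\phi$ be $0$ on $U$ and $\infty$ on $\Delta^\circ\setminus U$, with the required values at the vertices. Apply part (iii) of Theorem~\ref{thm:main}, and then (\ref{eq:mart}).
\end{proof}

Several problems remain.

\begin{itemize}
\item The construction says nothing about the adjoints $P_t^\ast$, which are the convex combinations of the $S_i^{-1}$. Can their entropy function be prescribed on $\Delta^\circ$ at the same time, independently of that of the $P_t$?

\item The conjugacies obtained here are only measurable. If the $S_i$ are smooth volume-preserving diffeomorphisms of a compact manifold, we do not know whether a convex combination can have larger operator entropy than all of them.

\item The stations exchange individual symbols, and this preserves the measure because the symbols are independent. Other boundaries would need a different mechanism.

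\begin{ques}
Suppose that $S_1$ and $S_2$ are copies of two disjoint automorphisms of zero entropy. Can the backwards tail boundary of their average fail to be Bernoulli?
\end{ques}
\end{itemize}

\end{document}
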